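\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hmargin=3cm,vmargin=3.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rem}{\mathcal{R}}

\title{An area formula approach to the\\ 2-dimensional matching problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

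\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ambrosio, Stra and Trevisan on the
leading term of the expected quadratic matching cost, in the square and on
closed surfaces. We estimate the dual potential by the area formula on a
contact set, so that no uniform control of the regularized density is needed.
The linearisation errors in the upper and in the lower bound then have the same
form, and one elementary moment computation handles both.
\end{abstract}

\tableofcontents

\section{Introduction}

Random matching problems ask how far a random sample has to be moved in order
to cover its own law, or a second sample. Throughout, $D$ is either the square
$[0,1]^2$ or a \emph{closed surface}, that is, a smooth compact connected
2-dimensional Riemannian manifold without boundary. Its distance is $\dist$,
and its volume measure $\m$ has mass $1$. Given independent points $X_i$, $Y_i$
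with law $\m$, we set $\mu^n=\frac1n\sum_{i=1}^n\delta_{X_i}$,
$\nu^n=\frac1n\sum_{i=1}^n\delta_{Y_i}$ and consider
\begin{equation}\label{eq:costs}
\E\bigl[W_2^2(\mu^n,\m)\bigr],\qquad \E\bigl[W_2^2(\mu^n,\nu^n)\bigr],
\end{equation}
the costs of the matching to the reference measure and of the bipartite
matching.

The order of magnitude $n^{-1}\log n$ goes back to \cite{AKT84}; see
\cite{BL21} for a short Fourier approach to such bounds. The leading constant
was predicted in \cite{CLPS14}, by replacing the Monge--Amp\`ere equation with
Poisson's equation. Ambrosio, Stra and Trevisan confirmed the prediction with
the following theorem, which we prove again here.

\begin{theorem}[Main result, {\cite[Theorem~1.1]{AST19}}]\label{thm:main}
If $D$ is the square or a closed surface, then
\begin{equation}\label{eq:main1}
\lim_{n\to\infty}\frac{n}{\log n}\E\bigl[W_2^2(\mu^n,\m)\bigr]=\frac1{4\pi}.
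\end{equation}
If $D$ is the square or the flat torus $\T^2=\R^2/\Z^2$, then
\begin{equation}\label{eq:main2}
\lim_{n\to\infty}\frac{n}{\log n}\E\bigl[W_2^2(\mu^n,\nu^n)\bigr]=\frac1{2\pi}.
\end{equation}
In the square, the optimal map $T^{\mu^n}$ from $\m$ to $\mu^n$ satisfies
\begin{equation}\label{eq:main3}
\lim_{n\to\infty}\frac{n}{\log n}
\int_D\abs*{\E\bigl[T^{\mu^n}(x)-x\bigr]}^2\dd\m(x)=0.
\end{equation}
\end{theorem}

The proofs known to us regularize $\mu^n$ by the heat flow for a time $t$,
obtaining a density $u$, and compare the cost with $\norm{\nabla f}_2^2$, where
$-\Delta f=u-1$. The expectation of this energy is explicit, and the work lies
in the comparison.
\begin{itemize}
\item In \cite{AST19}, the upper bound uses an $L^4$ estimate on $\nabla f$,
derived from Riesz transform and Littlewood--Paley inequalities. The lower
bound uses a viscous Hamilton--Jacobi equation, contractivity of the heat flow,
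and the smallness of $\norm{u-1}_\infty$, obtained from exponential tail bounds
and a covering argument.
\item Ambrosio and Glaudo \cite{AG19}, the closest predecessor of this paper,
simplify the proof by treating the two bounds together. They show that
$\norm{\nabla^2f}_\infty$ is small with high probability, using heat kernel
derivatives up to order three, Bernstein's inequality and a covering argument.
They conclude by the optimality of maps with $C^2$-small potential and a
stability estimate for flows. They also obtain a rate, and \eqref{eq:main2} on
all closed surfaces.
\item Later works prove more with additional tools: general domains and
densities in \cite{AGT22}, an error $O(n^{-1}\log\log n)$ on $\T^2$ in
\cite{GHO23}, and the bipartite limit on $\T^2$ for all finite powers of the
distance in \cite{AGGT26}, which builds on \cite{AVT24}.
\end{itemize}

We keep the regularization and the computation of the energy from \cite{AST19},
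and we change the comparison. The proof needs no tail bounds, no covering
argument and no estimates on derivatives of the heat kernel. All linearisation
errors are measured by
\begin{equation}\label{eq:rem}
\Rem(f)=\norm{\Delta f\,\nabla f}_2+\norm{\Delta f}_2\norm{\nabla f}_2 .
\end{equation}
At given points, $\nabla f$ and $\Delta f$ are sums of independent centred
variables. Expanding the product of their squares shows that $\Rem(f)$ is
negligible with respect to $\norm{\nabla f}_2$, in quadratic mean, as soon as
$nt\to\infty$.

For the upper bound we use the Dacorogna--Moser flow \cite{DM90}, as in
\cite{AST19}, but we estimate its length instead of its action, a device taken
from \cite{P18} (see also \cite{L17}). This gives
$W_2(u\m,\m)\le\norm{\nabla f}_2+2\Rem(f)$.

For the lower bound one has to integrate the Hopf--Lax transform
$\max_x\{f(x)-\frac12\dist^2(x,y)\}$ with respect to $y$. Suppose that
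$D=\T^2$. At a maximum point $x$ we have $y=x-\nabla f(x)$ and
$I-\nabla^2f(x)\ge0$, so that, by the arithmetic-geometric mean inequality,
\begin{equation}\label{eq:flat}
0\le\det\bigl(I-\nabla^2f(x)\bigr)\le\bigl(1-\tfrac12\Delta f(x)\bigr)^2 .
\end{equation}
We can therefore change variables from $y$ to $x$ at a price that involves only
the value of $\Delta f$ at $x$, however large $\nabla^2f$ may be elsewhere.
This is the Alexandrov--Bakelman--Pucci argument, developed on manifolds in
\cite{C97} and \cite{WZ13}, and closely related to the Jacobian inequalities of
\cite{CMS01}.

In the bipartite case, the lower bound follows from the same estimate by the
familiar trick of leaving out one sample point. The upper bound and
\eqref{eq:main3} come from the coupling argument of \cite{AST19}, which we
reproduce. What we have not found in earlier work on matching is the use of the
contact set, the resulting reduction of both bounds to \eqref{eq:rem}, and this
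treatment of the bipartite lower bound.

Section~\ref{sec:prel} contains the two deterministic estimates and the moment
inequality. In Section~\ref{sec:heat} we recall two classical facts on the heat
kernel and estimate the random potentials. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}, and Section~\ref{sec:ext} comments on the scope of the
method. No result from the matching literature is assumed.

\section{Notation and preliminary estimates}\label{sec:prel}

The letter $C$ denotes positive constants that depend only on $D$, and
$\norm{\cdot}_p$ is the norm of $L^p(\m)$. We call a function on the square
\emph{smooth} if it is the restriction of a $C^\infty$ function on $\R^2$ that
is even and $2$-periodic in each variable. Its gradient is then tangent to each
side.

\subsection{Wasserstein distance}

For probability measures $\mu$, $\nu$ on $D$, $W_2^2(\mu,\nu)$ is the minimum
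of $\int\dist^2\dd\Sigma$ over the couplings $\Sigma$ of $\mu$ and $\nu$. We
refer to \cite{V09} for the following basic facts. The function $W_2$ is a
distance. Between $\mu^n$ and $\nu^n$, some optimal coupling is induced by a
permutation. In the square there is a unique optimal map $T^\mu$ from $\m$ to
$\mu$, and $\mu\mapsto T^\mu$ is continuous from the weak topology to $L^2(\m)$
\cite[Theorem~9.4, Corollary~5.23]{V09}; in particular $T^{\mu^n}$ is a
measurable function of the sample.

The projection $[0,1]^2\to\T^2$ is $1$-Lipschitz and preserves $\m$. Hence
\begin{equation}\label{eq:comparison}
\text{each cost in \eqref{eq:costs} is at least as large in $[0,1]^2$ as in
$\T^2$.}
\end{equation}

For $f\in C(D)$ and $s>0$ we write the Hopf--Lax formula with a maximum:
\begin{equation}\label{eq:HL}
Q_sf(y)=\max_{x\in D}\Bigl\{f(x)-\frac{\dist^2(x,y)}{2s}\Bigr\}.
\end{equation}
From duality theory we need only the trivial inequality
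\begin{equation}\label{eq:dual}
f(x)-f(y)\le(Q_1f-f)(y)+\tfrac12\dist^2(x,y)\qquad\text{for all $x,y\in D$.}
\end{equation}

\subsection{Transport estimate}

\begin{proposition}\label{prop:upper}
If $f$ is smooth and $u=1-\Delta f>0$ on $D$, then
\[
W_2(u\m,\m)\le\norm{\nabla f}_2+2\Rem(f).
\]
\end{proposition}

\begin{proof}
For $s\in[0,1]$ set $u_s=1-s+su$, and let $\Psi_s$ be the flow of the smooth
vector field $b_s=\nabla f/u_s$. In the square, $b_s$ is tangent to the sides,
so the flow preserves $D$. Since $\partial_su_s+\operatorname{div}(u_sb_s)=0$,
Liouville's formula shows that $\Psi_s$ pushes $\m$ to $u_s\m$. By Minkowski's
inequality,
\[
W_2(u\m,\m)\le\norm{\dist(\Psi_1,\Psi_0)}_2
\le\int_0^1\norm{b_s\circ\Psi_s}_2\dd s
=\int_0^1\norm{u_s^{-1/2}\nabla f}_2\dd s .
\]
As $u_s\ge1-s$ and $1-u_s=s\Delta f$, for $s<1$ we have
\[
\frac1{\sqrt{u_s}}=1+\frac{1-u_s}{\sqrt{u_s}\,(1+\sqrt{u_s})}
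\le1+\frac{\abs{\Delta f}}{\sqrt{1-s}},
\]
and we conclude because $\int_0^1(1-s)^{-1/2}\dd s=2$.
\end{proof}

\subsection{Dual estimate}

In this subsection $D$ is a closed surface. We use two classical tools. The
first is the Sobolev embedding $H^2\subset L^\infty$, in the form
\begin{equation}\label{eq:sobolev}
\max f-\min f\le C\norm{\Delta f}_2\qquad\text{for smooth $f$.}
\end{equation}
The second is the area formula \cite[\S3.2]{F69}: for $\Phi:D\to D$ smooth,
$\Gamma\subset D$ Borel and $g\ge0$ Borel,
\begin{equation}\label{eq:area}
\int_D\ \sum_{x\in\Gamma,\ \Phi(x)=y}g(x)\dd\m(y)
=\int_\Gamma g\,\abs{\det d\Phi}\dd\m .
\end{equation}

The next lemma is the curved version of \eqref{eq:flat}. It is a rough form of
the Jacobian bounds of \cite{C97,WZ13}, and we include its proof.

\begin{lemma}[Jacobian at a contact point]\label{lem:jac}
Let $f$ be smooth, let $\Phi(z)=\exp_z(-\nabla f(z))$ and let $y\in D$. If $x$
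is a maximum point of $f-\frac12\dist^2(\cdot,y)$, then $\Phi(x)=y$,
$\abs{\nabla f(x)}=\dist(x,y)$ and
\[
\abs{\det d\Phi(x)}^{1/2}\le1+C\bigl(\abs{\Delta f(x)}+\norm{\Delta f}_2\bigr).
\]
\end{lemma}

\begin{proof}
Put $r=\dist(x,y)$ and $H=\nabla^2f(x)$, and let $\gamma:[0,1]\to D$ be a
minimizing geodesic from $x$ to $y$. We identify the tangent planes along
$\gamma$ by parallel transport. The curvature operator
$A(\tau)=\mathrm{Riem}(\cdot,\dot\gamma(\tau))\dot\gamma(\tau)$ has norm at
most $\kappa r^2$, where $\kappa$ bounds the modulus of the Gauss curvature.
Note that $r\le\operatorname{diam}D\le C$.

Among the curves $c$ with $c(1)=y$, the geodesic $\gamma$ maximizes
$f(c(0))-\frac12\int_0^1\abs{\dot c}^2\dd\tau$. Take
$c_a(\tau)=\exp_{\gamma(\tau)}(a(1-\tau)e)$, with $e$ a unit vector. The first
and second variations at $a=0$ give
\[
\langle\nabla f(x)+\dot\gamma(0),e\rangle=0,\qquad
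\langle He,e\rangle\le\int_0^1\bigl(1-(1-\tau)^2\langle Ae,e\rangle\bigr)\dd\tau
\le1+\kappa r^2 .
\]
The equality proves the first two claims. The inequality says that
\[
M:=(1+\kappa r^2)I-H\ge0,\qquad\text{with}\quad
\tr M=2+2\kappa r^2-\Delta f(x).
\]
In particular $\abs H\le1+\kappa r^2+\tr M\le C(1+\abs{\Delta f(x)})$, in the
operator norm.

Now $d\Phi(x)=J(1)$, where the matrix $J$ solves the Jacobi equation $J''=-AJ$
with $J(0)=I$ and $J'(0)=-H$. Gronwall's lemma gives $\abs J\le C(1+\abs H)$ on
$[0,1]$, so that
\[
\delta:=\abs{J(1)-M}\le\kappa r^2+\max_{[0,1]}\abs{J''}
\le Cr^2(1+\abs H)\le C\bigl(r^2+\abs{\Delta f(x)}\bigr).
\]
Let $m_1,m_2\ge0$ be the eigenvalues of $M$. The matrix $J(1)$ maps an
orthonormal eigenbasis of $M$ to two vectors of lengths at most $m_1+\delta$
and $m_2+\delta$. Hence
\[
\abs{\det J(1)}^{1/2}\le\sqrt{(m_1+\delta)(m_2+\delta)}
\le\tfrac12\tr M+\delta\le1+C\bigl(r^2+\abs{\Delta f(x)}\bigr).
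\]
Finally, $r^2\le2(f(x)-f(y))\le C\norm{\Delta f}_2$, by the maximality of $x$
and \eqref{eq:sobolev}.
\end{proof}

\begin{proposition}[Dual potential]\label{prop:lower}
For every smooth $f$ on a closed surface,
\[
\int_D(Q_1f-f)\dd\m\le\tfrac12\bigl(\norm{\nabla f}_2+C\Rem(f)\bigr)^2 .
\]
\end{proposition}

\begin{proof}
For $s\in(0,1)$ let $\Phi_s(x)=\exp_x(-s\nabla f(x))$, and let $\Gamma_s$ be
the compact set of the points $x$ that attain the maximum in \eqref{eq:HL} for
some $y$. Lemma~\ref{lem:jac} applies to $sf$ at every point of $\Gamma_s$.

Fix $y$. The function $s\mapsto Q_sf(y)$ is nondecreasing and locally
Lipschitz, and it tends to $f(y)$ as $s\to0$. Therefore
$(Q_1f-f)(y)=\int_0^1\partial_sQ_sf(y)\dd s$, where we set the derivative equal
to $0$ when it does not exist. Suppose that it exists at $s$, and let $x$
attain the maximum in \eqref{eq:HL}. The function
$s'\mapsto f(x)-\dist^2(x,y)/(2s')$ touches $Q_{s'}f(y)$ from below at $s'=s$,
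so Lemma~\ref{lem:jac} gives
\[
2\,\partial_sQ_sf(y)=\frac{\dist^2(x,y)}{s^2}=\abs{\nabla f(x)}^2,
\qquad\text{with $x\in\Gamma_s$ and $\Phi_s(x)=y$.}
\]
By \eqref{eq:area} and the Jacobian bound, for every $s\in(0,1)$ we get
\begin{align*}
2\int_D\partial_sQ_sf\dd\m
&\le\int_{\Gamma_s}\abs{\nabla f}^2\abs{\det d\Phi_s}\dd\m\\
&\le\norm*{\bigl(1+C\abs{\Delta f}+C\norm{\Delta f}_2\bigr)\nabla f}_2^2
\le\bigl(\norm{\nabla f}_2+C\Rem(f)\bigr)^2 .
\end{align*}
It remains to integrate in $s$.
\end{proof}

\subsection{A bound for mixed moments}

\begin{lemma}\label{lem:moment}
Let $(\xi_i,\eta_i)$, $1\le i\le N$, be independent, bounded and centred random
variables in $\R^2\times\R$, with $\abs{\eta_i}\le B$ and
$\sum_i\E[\eta_i^2]\le V$. Then $\xi=\sum_i\xi_i$ and $\eta=\sum_i\eta_i$
satisfy
\[
\E\bigl[\abs\xi^2\eta^2\bigr]\le(B^2+3V)\,\E\bigl[\abs\xi^2\bigr].
\]
\end{lemma}

\begin{proof}
In $\sum_{i,j,k,l}\E[\langle\xi_i,\xi_j\rangle\eta_k\eta_l]$, a term vanishes
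if some index occurs only once. What is left is
\[
\sum_i\E\bigl[\abs{\xi_i}^2\eta_i^2\bigr]
+\sum_{i\ne j}\E\bigl[\abs{\xi_i}^2\bigr]\E\bigl[\eta_j^2\bigr]
+2\sum_{i\ne j}\bigl\langle\E[\eta_i\xi_i],\E[\eta_j\xi_j]\bigr\rangle .
\]
Let $S=\sum_i\E[\abs{\xi_i}^2]=\E[\abs\xi^2]$. The first two sums are at most
$B^2S$ and $VS$. The third is at most
$(\sum_i\E\abs{\eta_i\xi_i})^2\le VS$, by the Cauchy--Schwarz inequality.
\end{proof}

\section{Heat kernel}\label{sec:heat}

Let $0=\lambda_0<\lambda_1\le\dots$ be the eigenvalues of $-\Delta$, with
Neumann conditions in the square, and let $(\phi_k)$ be a corresponding real
orthonormal basis of $L^2(\m)$. The heat kernel
$p_t(x,y)=\sum_{k\ge0}e^{-\lambda_kt}\phi_k(x)\phi_k(y)$ is smooth, symmetric
and strictly positive, and it has integral $1$ in each variable.

\paragraph{Quantitative estimates on $p_t$.}
We use only the following two:
\begin{itemize}
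\item[(GB)] Gaussian bound: $p_t(x,y)\le Ct^{-1}e^{-\dist^2(x,y)/(Ct)}$ for
$0<t\le1$;
\item[(TR)] trace asymptotics: $4\pi t\sum_{k}e^{-\lambda_kt}\to1$ as $t\to0$.
\end{itemize}
For closed surfaces, see \cite{CLY81} and \cite[Chapter~VI]{C84} respectively.
In the square, $p_t(x,y)$ is the sum of $(4\pi t)^{-1}e^{-\abs{x-y'}^2/(4t)}$
over the images $y'\in(\pm y_1,\pm y_2)+2\Z^2$, counted with multiplicity.
Since $\abs{x-y'}\ge\abs{x-y}$, for $t\le1$ each exponential is at most
$e^{-\abs{x-y}^2/(8t)}e^{-\abs{x-y'}^2/8}$, which gives (GB). The trace equals
$(\sum_{j\ge0}e^{-\pi^2j^2t})^2$, which gives (TR).

Balls of radius $r$ have measure at most $Cr^2$, so (GB) implies
$\int_D\dist^2(x,y)p_t(x,y)\dd\m(y)\le Ct$. Given a probability measure $\mu$,
the coupling $p_t(x,y)\dd\mu(x)\dd\m(y)$ then shows that
\begin{equation}\label{eq:dispersion}
W_2^2(\mu,u\m)\le Ct\qquad\text{for $u=\int_Dp_t(x,\cdot)\dd\mu(x)$ and
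$0<t\le1$.}
\end{equation}

\subsection{The regularized Green function}

With the notation of \cite{AG19} for the kernel, define
\[
q_t(x,y)=\sum_{k\ge1}\frac{e^{-\lambda_kt}}{\lambda_k}\phi_k(x)\phi_k(y),
\qquad G(t)=\sum_{k\ge1}\frac{e^{-\lambda_kt}}{\lambda_k}.
\]
The kernel $q_t$ is smooth, has mean zero in each variable and solves
$-\Delta_yq_t=p_t-1$. By orthonormality,
\begin{equation}\label{eq:G}
\int_Dq_t(x,x)\dd\m(x)=G(t),\qquad
\int_D\norm{\nabla q_t(x,\cdot)}_2^2\dd\m(x)=G(2t).
\end{equation}
Since $-G'(t)=\sum_{k\ge1}e^{-\lambda_kt}$, (TR) gives
$4\pi G(t)/\abs{\log t}\to1$ as $t\to0$.

From now on $n\ge2$, and we fix
\[
t=\frac{\sqrt{\log n}}{n},\qquad \eps=\frac1n\max_{D\times D}p_t,\qquad
a_n=\frac{\log n}{4\pi n}.
\]
By (GB) we have $\eps\le C/(nt)$. Thus, as $n\to\infty$,
\begin{equation}\label{eq:scales}
\eps\to0,\qquad \frac t{a_n}\to0,\qquad \frac{G(t)}{na_n}\to1,\qquad
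\frac{G(2t)}{na_n}\to1 .
\end{equation}

\subsection{Energy estimates}

\begin{lemma}[Energy and remainder]\label{lem:energy}
Let $Z_1,\dots,Z_N$ be independent with law $\m$, where $N\le2n$. Fix signs
$\sigma_i\in\{-1,1\}$ and set
\[
\zeta=\frac1n\sum_{i=1}^N\sigma_i\delta_{Z_i},\qquad
f=\frac1n\sum_{i=1}^N\sigma_i\,q_t(Z_i,\cdot).
\]
Then, for each fixed $c\ge0$, both
\[
\E\Bigl[\int_Df\dd\zeta\Bigr]\qquad\text{and}\qquad
\E\Bigl[\bigl(\norm{\nabla f}_2+c\,\Rem(f)\bigr)^2\Bigr]
\]
are equal to $(N/n+o(1))\,a_n$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Expand $\int_D f\dd\zeta$ and $\norm{\nabla f}_2^2$ as double sums. The
off-diagonal terms have zero expectation, so \eqref{eq:G} gives
\[
\E\Bigl[\int_Df\dd\zeta\Bigr]=\frac N{n^2}G(t),\qquad
\E\bigl[\norm{\nabla f}_2^2\bigr]=\frac N{n^2}G(2t).
\]
By \eqref{eq:scales} and the Cauchy--Schwarz inequality, it is now enough to
prove that $\E[\Rem(f)^2]=o(a_n)$.

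Fix $x,y\in D$ and write $\nabla f(x)=\sum_i\xi_i$ and
$\Delta f(y)=\sum_i\eta_i$, where
\[
\xi_i=\frac{\sigma_i}n\nabla_xq_t(Z_i,x),\qquad
\eta_i=\frac{\sigma_i}n\bigl(1-p_t(Z_i,y)\bigr).
\]
The pairs $(\xi_i,\eta_i)$ are independent and centred. Since
$0<p_t\le n\eps$ and $n\eps\ge1$, we have $\abs{\eta_i}\le\eps$. Moreover
$\E[\eta_i^2]\le n^{-2}\int_Dp_t(\cdot,y)^2\dd\m\le\eps/n$.
Lemma~\ref{lem:moment}, with $B=\eps$ and $V=2\eps$, yields
\[
\E\bigl[\abs{\nabla f(x)}^2\abs{\Delta f(y)}^2\bigr]
\le(\eps^2+6\eps)\,\E\bigl[\abs{\nabla f(x)}^2\bigr].
\]
Taking $y=x$ and integrating controls the first term of \eqref{eq:rem}.
Integrating in $x$ and $y$ separately controls the second. Hence
\[
\E\bigl[\Rem(f)^2\bigr]\le4(\eps^2+6\eps)\,\E\bigl[\norm{\nabla f}_2^2\bigr]
=o(a_n).\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

The first two subsections prove \eqref{eq:main1}. Both use the potential
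\[
f=\frac1n\sum_{i=1}^nq_t(X_i,\cdot),
\]
to which Lemma~\ref{lem:energy} applies with $N=n$ and $\zeta=\mu^n$.

\subsection{Upper bound}

The function $u=1-\Delta f=\frac1n\sum_ip_t(X_i,\cdot)$ is positive. By
\eqref{eq:dispersion} and Proposition~\ref{prop:upper},
\[
W_2(\mu^n,\m)\le W_2(\mu^n,u\m)+W_2(u\m,\m)
\le C\sqrt t+\norm{\nabla f}_2+2\Rem(f).
\]
Since $t=o(a_n)$, Minkowski's inequality and Lemma~\ref{lem:energy} give
$\E[W_2^2(\mu^n,\m)]\le(1+o(1))\,a_n$.

\subsection{Lower bound}

By \eqref{eq:comparison} we may assume that $D$ is a closed surface. We
integrate \eqref{eq:dual} against an optimal coupling of $\mu^n$ and $\m$.
Since $\int_Df\dd\m=0$, Proposition~\ref{prop:lower} gives
\[
W_2^2(\mu^n,\m)\ge2\int_Df\dd\mu^n-\bigl(\norm{\nabla f}_2+C\Rem(f)\bigr)^2 .
\]
By Lemma~\ref{lem:energy}, the right hand side has expectation
$2a_n-a_n+o(a_n)$. This completes the proof of \eqref{eq:main1}.

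\subsection{The bipartite case}

\begin{proposition}\label{prop:bip}
If $D=\T^2$, then $\E[W_2^2(\mu^n,\nu^n)]\ge(2+o(1))\,a_n$.
\end{proposition}

\begin{proof}
From $1-\cos\theta\le\theta^2/2$ we get, for all $x,y\in\T^2$,
\[
q_t(y,y)-q_t(y,x)=\sum_{k\in\Z^2\setminus\{0\}}e^{-4\pi^2\abs k^2t}\,
\frac{1-\cos(2\pi k\cdot(x-y))}{4\pi^2\abs k^2}
\le\frac{p_t(y,y)}2\,\dist^2(x,y).
\]
Define
\[
h=\frac1n\sum_{i=1}^n\bigl(q_t(X_i,\cdot)-q_t(Y_i,\cdot)\bigr),\qquad
h_j=h+\frac1nq_t(Y_j,\cdot),
\]
so that $h_j$ is independent of $Y_j$. The previous bound and \eqref{eq:dual}
show that, for all $x$,
\begin{align*}
h(x)-h(Y_j)&\le h_j(x)-h_j(Y_j)+\frac\eps2\,\dist^2(x,Y_j)\\
&\le(Q_1h_j-h_j)(Y_j)+\frac{1+\eps}2\,\dist^2(x,Y_j).
\end{align*}
We take as $x$ the partner of $Y_j$ in an optimal matching, and average over
$j$:
\begin{equation}\label{eq:bip}
\int_Dh\dd(\mu^n-\nu^n)\le\frac1n\sum_{j=1}^n(Q_1h_j-h_j)(Y_j)
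+\frac{1+\eps}2\,W_2^2(\mu^n,\nu^n).
\end{equation}
By Lemma~\ref{lem:energy} with $N=2n$, the left hand side has expectation
$(2+o(1))\,a_n$. The $n$ terms of the sum have the same law. By independence,
Proposition~\ref{prop:lower} and Lemma~\ref{lem:energy} with $N=2n-1$,
\[
\E\bigl[(Q_1h_1-h_1)(Y_1)\bigr]=\E\Bigl[\int_D(Q_1h_1-h_1)\dd\m\Bigr]
\le(1+o(1))\,a_n .
\]
Since $\eps\to0$, the claim follows by taking expectations in \eqref{eq:bip}.
\end{proof}

We finish as in \cite{AST19}. In the square, the displacements
$S=T^{\mu^n}-\mathrm{Id}$ and $S'=T^{\nu^n}-\mathrm{Id}$ are independent,
identically distributed and bounded random elements of $L^2(\m;\R^2)$. The
image of $\m$ under $(T^{\mu^n},T^{\nu^n})$ couples $\mu^n$ and $\nu^n$. Hence,
by \eqref{eq:comparison} and Proposition~\ref{prop:bip},
\[
(2+o(1))\,a_n\le\E\bigl[W_2^2(\mu^n,\nu^n)\bigr]
\le\E\bigl[\norm{S-S'}_2^2\bigr]
=2\,\E\bigl[W_2^2(\mu^n,\m)\bigr]-2\norm{\E[S]}_2^2 .
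\]
By \eqref{eq:main1}, the last expression is $(2+o(1))\,a_n-2\norm{\E[S]}_2^2$.
This proves \eqref{eq:main2} in the square, and it forces
$\norm{\E[S]}_2^2=o(a_n)$, which is \eqref{eq:main3}. By \eqref{eq:comparison}
the upper bound passes to $\T^2$, where Proposition~\ref{prop:bip} is the
matching lower bound. Theorem~\ref{thm:main} is proved.\qed

\section{Extensions and limitations}\label{sec:ext}

\paragraph{A deterministic form of the ansatz.}
Let $D$ be a closed surface, and let $f$ be smooth with $u=1-\Delta f>0$. Put
$\alpha=\norm{\nabla f}_2$ and $\beta=C\Rem(f)$. Since
$\int_Df(u-1)\dd\m=\alpha^2$, inequality \eqref{eq:dual} and
Proposition~\ref{prop:lower} give $W_2^2(u\m,\m)\ge2\alpha^2-(\alpha+\beta)^2$,
which is at least $(\alpha-3\beta)^2$ when $\alpha\ge3\beta$. Together with
Proposition~\ref{prop:upper}, this shows that
\[
\abs[\big]{W_2(u\m,\m)-\norm{\nabla f}_2}\le C\Rem(f),
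\]
with no smallness assumption on $u-1$. The inequality involves no randomness,
so it is also available for samples that are not independent.

\paragraph{Finer results.}
The argument is designed for the leading term, and it does not recover the error
bounds of \cite{AG19} and \cite{GHO23}. In the bipartite case we used the
Fourier series of $q_t$ and the linear structure of the square. For
\eqref{eq:main2} on other closed surfaces, which is not part of
Theorem~\ref{thm:main}, we refer to \cite{AG19}.

\end{document}
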